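# Almost positive curvature on unit tangent bundles of projective spaces and on generalized Eschenburg spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A metric of nonnegative sectional curvature is *quasi-positively curved* if all planes at some point have positive curvature. It is *almost positively curved* if such points form an open dense set. Wilking asked whether quasi-positive curvature can always be improved to almost positive curvature ([W]; see also [T, Z]). We answer the existence question affirmatively for all the homogeneous bundles of Tapp and Kerr–Tapp, and for all generalized Eschenburg spaces of dimension greater than seven.

For $p\in\mathbb Z^{n+1}$ and $q\in\mathbb Z^2$ with $\gcd(p_i-q_1,p_j-q_2)=1$ for all $i\ne j$, the *generalized Eschenburg space* $E^{4n-1}_{p,q}$ is the quotient of $U(n+1)$ by the free action
$$g\mapsto \operatorname{diag}(\zeta^{p_1},\dots,\zeta^{p_{n+1}})\,g\,\operatorname{diag}(\zeta^{q_1},\zeta^{q_2},M)^{-1},\qquad \zeta\in S^1,\ M\in U(n-1).$$
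For $(k,l)\neq(0,0)$ put $M_{k,l}=U(n+1)/\{\operatorname{diag}(\zeta^k,\zeta^l,M)\}$. Thus $M_{1,1}=T^1\mathbb{CP}^n$.

### Previous results

- Wilking [W] obtained almost positive curvature on the projective tangent bundles of $\mathbb{RP}^n,\mathbb{CP}^n,\mathbb{HP}^n$, on $M_{k,l}$ for $kl<0$, and on the exceptional Aloff–Wallach space.
- Tapp [T] obtained quasi-positive curvature on $T^1\mathbb{CP}^n$, $T^1\mathbb{HP}^n$, $T^1\mathbb{OP}^2$, all $M_{k,l}$, and $Sp(n+1)/Sp(1)Sp(n-1)$. Kerr and Tapp [KT] classified the "positive triples" behind this construction and found further examples.
- DeVito [D] proved almost positivity for $Sp(3)/Sp(1)^2$ and two circle quotients. He also showed that Tapp's metric on $Sp(n+1)/Sp(1)Sp(n-1)$ is not almost positive for $n\ge3$. DeVito and Nance [DN] proved almost positivity for $G_2/U(2)$.
- Kerin [K2] obtained quasi-positive curvature on all $E_{p,q}$. For $p=(p_1,0,\dots,0)$, DeVito and West [DW] determined exactly when Wilking's metric is almost positive. It is in infinitely many cases, but not, for example, on $T^1\mathbb{CP}^n$.
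- All Bazaikin spaces admit quasi-positive curvature (DeVito–Sherman [DS]). Beyond the positively curved ones, just one was known to admit almost positive curvature [K1]. Kerin [K2] also found one almost positively curved circle quotient of $S^7\times S^7$.

### New results

**Theorem A.** *The following manifolds admit almost positive curvature:*

1. *$M_{k,l}$ for all $(k,l)\ne(0,0)$ and $n\ge3$;*
2. *$T^1\mathbb{HP}^n$, $Sp(n+1)/Sp(1)Sp(n-1)$ and $Sp(n+1)/Sp(1)U(1)Sp(n-1)$ for all $n\ge2$;*
3. *$T^1\mathbb{OP}^2$;*
4. *the bundle $Sp(3)/(Sp(1)\times Sp(1)_{\max})$ over $\mathbb{HP}^2$, whose fibre is the Berger space $B^7$;*
5. *$G_2/H$ for every closed $H$ with $SU(2)\subset H\subset U(2)\subset SU(3)$.*

The Aloff–Wallach space $T^1\mathbb{CP}^2$ is positively curved. The other entries of the classification [KT, Theorem 5.1] are, up to finite covers, positively curved or covered by [W]. Hence:

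**Corollary.** *The unit tangent bundle of every compact rank one symmetric space of dimension at least two admits almost positive curvature. So does every simply connected homogeneous space arising from a positive triple.*

**Theorem B.** *Every generalized Eschenburg space $E^{4n-1}_{p,q}$ with $n\ge3$ admits almost positive curvature.*

**Theorem C.** *Every Bazaikin space admits almost positive curvature. So does every quotient of $S^7\times S^7=Spin(8)/G_2$ by a freely acting circle in $Spin(8)$. The latter quotients represent infinitely many homeomorphism types.*

To my knowledge, the last family was not previously known to admit even quasi-positive curvature, apart from Kerin's example. We do not settle Wilking's question in general, nor for the seven-dimensional Eschenburg spaces.

### Method

The starting point is [DS]. There, flat planes at a point correspond to zeros of a scalar function on a connected set of candidates. A sign change forces flat planes over an open set, and the function is controlled by evaluating it at well-chosen bases.

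We shrink the set of candidates until the remaining equations outnumber its parameters. Evaluation at test bases (Lemma 4) shows that those equations are nontrivial. The shrinking combines Wilking's two-sided Cheeger deformation with further deformations along a chain of subgroups. Nested deformations and dimension counts for commuting compressions were recently used by Gao and Liu [GL] on finite quotients of the Wallach spaces of dimensions 12 and 24.

## 2. Metrics and counting

Let $G$ be a compact Lie group with a bi-invariant metric $Q$. Fix a closed subgroup $K$ and a chain of closed subgroups $G=K_0\supset K_1\supset\dots\supset K_r$. Subscripts denote orthogonal projections, and $\mathfrak p=\mathfrak k^\perp$.

Let $U\subset G\times K$ be a closed subgroup whose first projection normalizes every $K_i$. Assume that its action $(a,b)g=agb^{-1}$ is free modulo its kernel.

**Lemma 1.** *$G/\!\!/U$ has a nonnegatively curved metric with the following property. If there is a flat plane at $[g]$, then there is a two-plane $\sigma\subset\mathfrak g$ such that:*

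- **(F1)** *$\sigma$ and $\sigma_{\mathfrak k}$ are abelian;*
- **(F2)** *$(\operatorname{Ad}_g\sigma)_{\mathfrak k_i}$ is abelian for each $i$;*
- **(F3)** *$Q(\operatorname{Ad}_gZ,u_1)=Q(Z,u_2)$ for all $Z\in\sigma$ and $(u_1,u_2)\in\mathfrak u$.*

*Proof.* Give $K_r\times\dots\times K_1\times G\times K$ the product metric. The fibres of the multiplication map to $G$ are the orbits of a free isometric action of $K_r\times\dots\times K_1\times K$. The action of $(a,b)\in U$ lifts to the isometry $(k_i,g,k)\mapsto(ak_ia^{-1},agb^{-1},bkb^{-1})$. We therefore obtain a Riemannian submersion from the product onto $G/\!\!/U$.

Its horizontal vectors at $(1,\dots,1,g,1)$ are
$$\big((\operatorname{Ad}_gZ)_{\mathfrak k_r},\dots,(\operatorname{Ad}_gZ)_{\mathfrak k_1},\,gZ,\,Z_{\mathfrak k}\big),$$
with $Z$ satisfying (F3). By O'Neill's formula the quotient is nonnegatively curved, and flat planes lift to flat planes. Flat planes in the product are abelian. ∎

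Call $(\sigma,g)$ a *configuration* if it satisfies (F1)–(F3). All sets below are semialgebraic, and we use the usual dimension rules for images and fibres [BCR]. A set of configurations is *negligible* if its image in $G$ has positive codimension. Since the set of points with a flat plane is closed, it suffices to split all configurations into finitely many negligible sets.

Put $o=g^{-1}K_1\in G/K_1$. The elements $g$ with a given $o$ form a coset of $K_1$, which we call the *fibre*. We may *discard* all $o$ in any fixed subset of positive codimension.

The *excess* of a set $S$ of pairs $(\sigma,o)$ is $\dim S-\dim G/K_1$. We use the following rule throughout.

> If, for each pair in $S$, the configurations have codimension in the fibre greater than the excess of $S$, then the configurations over $S$ are negligible.

In particular, sets of negative excess can be ignored.

Call $L\supset L'$ a *rank one step* if $L/L'$ is connected and $L'$ is transitive on the unit sphere of $\mathfrak q=\mathfrak l\ominus\mathfrak l'$.

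**Lemma 2.**

(a) *For a rank one step, if $X,Y\in\mathfrak l$ commute and $X_{\mathfrak l'},Y_{\mathfrak l'}$ commute, then $X_{\mathfrak q},Y_{\mathfrak q}$ are linearly dependent.*

(b) *Suppose $K_1\supset K_2$ is a rank one step and $\sigma$ acts faithfully on $K_1/K_2$ through $Z\mapsto(\operatorname{Ad}_gZ)_{\mathfrak k_1}$. Then the configurations over $(\sigma,o)$ have codimension at least $2$ in the fibre.*

*Proof.* (a) We have $[X_{\mathfrak q},Y_{\mathfrak q}]_{\mathfrak l'}=0$, so $Y_{\mathfrak q}\perp[\mathfrak l',X_{\mathfrak q}]$. If $X_{\mathfrak q}\neq0$, this last space is $\mathfrak q\ominus\mathbb RX_{\mathfrak q}$. (This argument is from [KT].)

(b) If $(\sigma,kg)$ is a configuration, with $k\in K_1$, then the Killing fields induced by $\sigma$ commute. By (a), a nonzero one vanishes at $k^{-1}K_2$. The closure of the group they generate is a torus acting effectively. Its points with infinite isotropy form finitely many submanifolds of codimension at least $2$. ∎

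If $G\supset K_1$ is a rank one step, (a) says that in every configuration some nonzero $Z\in\sigma$ vanishes at $o$, as a Killing field on $G/K_1$.

## 3. Commuting compressions

Let $\mathbb F=\mathbb C$ or $\mathbb H$, let $d=\dim_{\mathbb R}\mathbb F$, and let $G(m)=U(m)$ or $Sp(m)$ respectively. Scalars act on the right. For $G=G(N)$, the *standard chain* is
$$K_i=G(1)^i\times G(N-i).$$

The *compression* of $Z$ to a subspace $V$ is $P_VZ|_V$, where $P_V$ is the orthogonal projection. Let $o=o_1,\dots,o_N$ be the columns of $g^{-1}$. By (F2) and Lemma 2(a), this basis is *adapted*, meaning that for each $i$:

- the compression of $\sigma$ to $\operatorname{span}(o_i,\dots,o_N)$ is abelian;
- $o_i$ spans an eigenline of that compression of some nonzero $Z\in\sigma$.

We regard each compression as a representation of the same two-dimensional space $\sigma$.

A vector $v$ has *weight* $z\in\sigma^*\cong\mathbb R^2$ if $Zv=v\,i\,z(Z)$ for all $Z\in\sigma$. There is an orthonormal basis of weight vectors. Over $\mathbb H$, the vector $vj$ has weight $-z$. We use two elementary facts (compare [FP]).

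- A line is an eigenline of some nonzero $Z\in\sigma$ exactly when it has a generator whose nonzero weight components have weights on one affine line $\{z:z(Z)=\lambda\}$.
- Suppose $o=v\alpha+v'\alpha'$ is a unit vector, where $\alpha,\alpha'\in\mathbb C$ and $v,v'$ are $\mathbb F$-orthonormal with weights $z,z'$. Compression to $o^\perp$ replaces $z,z'$ by the single weight
$$|\alpha'|^2z+|\alpha|^2z'.\tag{1}$$

Call a representation on $\mathbb F^m$, $m\geq 3$, *triangular* if it has an orthonormal basis with weights $z_1,z_2,z_3,0,\dots,0$, where $0$ is interior to the triangle $z_1z_2z_3$. The $z_i$ are then pairwise linearly independent.

**Lemma 3.** *For a triangular representation, the adapted bases have codimension at least $d(m-1)-2$ in $G(m)$. Those for which the affine line of $o_1$ passes through $0$ have codimension at least $d(m-1)$.*

*Proof.* We use induction on $m$. Let $v_i$ have weight $z_i$, and let $V_0$ be the zero weight space.

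Suppose the affine line contains $0$. Then $o_1\in v_i\mathbb F\oplus V_0$ for some $i$, a condition of codimension $2d$. If $o_1\in v_i\mathbb F$, the codimension is $d(m-1)$. Otherwise $m\ge4$, and the compression is triangular by (1). The total codimension is then at least $2d+d(m-2)-2\ge d(m-1)$.

Suppose the affine line misses $0$. If $o_1$ has at most two weight components, its line lies in one of finitely many copies of $\mathbb{CP}^1$. This has codimension $d(m-1)-2$.

Otherwise $\mathbb F=\mathbb H$, and $o_1$ has three nonzero components with collinear weights $\pm z_1,\pm z_2,\pm z_3$, for some choice of signs. Its line lies in a $\mathbb{CP}^2$, which has codimension $4(m-1)-4$. By strict interlacing of eigenvalues, the compression has two distinct weights on the same affine line. These are linearly independent, so $\sigma$ acts faithfully on $\mathbb{HP}^{m-2}$. Lemma 2(b) gives two further codimensions. ∎

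For $\mathbb F=\mathbb C$ and any unit vector $v$, define $z(v)\in\sigma^*$ by $z(v)(Z)=-i\,v^*Zv$.

**Lemma 4 (test bases).** *Let $\mathbb F=\mathbb C$, let $p_1,\dots,p_m$ be not all equal, and fix $c\in\sigma^*$. The adapted bases satisfying $\sum p_iz(o_i)=c$ have codimension at least:*

1. *$1$, if the weights are not all equal;*
2. *$3$, if the weights are not collinear;*
3. *$2m-3$, if the representation is triangular.*

*Statement 1 does not require adaptedness, and it also holds for a single nonscalar operator in place of $\sigma$.*

*Proof.* Let $W\subset\mathbb C^m$ be a subspace containing unit vectors $v,v'$ of different weights $z,z'$. The bases with $o_1\in W$ form a connected analytic manifold.

Choose $k$ with $p_k\ne p_1$. Evaluate $\sum p_iz(o_i)$ at a basis with $(o_1,o_k)=(v,v')$, and again with these two vectors exchanged. The values differ by $(p_1-p_k)(z-z')\ne0$. So the equation and the condition $o_1\in W$ together have codimension at least $2(m-\dim_{\mathbb C} W)+1$.

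For 1, take $W=\mathbb C^m$. For 2, take the finitely many sums of weight spaces along lines through two distinct weights. For 3, take $W=\operatorname{span}(v_i,v_j)$, and use the second assertion of Lemma 3 for the remaining bases. ∎

## 4. Candidate planes on Stiefel manifolds

In Sections 4–6 we take $N=n+1$, $G=G(N)$, $K=G(1)\times G(N-1)$, and the standard chain. The group $U$ contains $1\times G(N-2)$, so $\sigma\perp\mathfrak g(N-2)$.

Let $e,f$ be the first two standard basis vectors. After discarding, we assume
$$e^*o\ne0,\qquad f^*o\ne0,\qquad o\notin\operatorname{span}(e,f).\tag{2}$$

For a unit vector $v$ put
$$\mathfrak s(v)=\{vav^*+xv^*-vx^*:\ a\in\operatorname{Im}\mathbb F,\ x\perp v\}.$$
A nonzero element has image $\operatorname{span}(v,x)$. Over $\mathbb C$, if it has rank two, its nonzero eigenvalues are imaginary of opposite signs. The complex case of the next normal form is due to Kerin [K2]; see also [DW].

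**Lemma 5.** *The plane $\sigma$ has a basis $X\in\mathfrak s(e)$, $Y=eae^*+Y'$, with $0\neq Y'\in\mathfrak s(f)$ and $Y'e=0$, of one of two types.*

- **(a)** *$a=0$, and $X,Y$ have orthogonal images.*
- **(b)** *$|a|=1$, $X=e(ra)e^*+xe^*-ex^*$ and $Y'x=xa$, where $r\in\mathbb R$, $x\perp e$ and $|x|=1$.*

*Proof.* The projections of $\sigma$ to $\mathfrak p$, $\mathfrak g(1)$ and $\mathfrak g(N-1)$ each have dimension at most one. For the first, use Lemma 2(a). For the others, use (F1) and the positive curvature of the normal homogeneous sphere $G(N-1)/G(N-2)$.

If $\sigma\subset\mathfrak k$, we get type (a) with $X\in\mathfrak g(1)$. Otherwise take $0\ne Y\in\sigma\cap\mathfrak k$ and $X\in\sigma$ with $X_{\mathfrak p}=xe^*-ex^*\neq0$. The $\mathfrak p$-component of $[X,Y]=0$ says $Y'x=xa$. In particular $Y'\ne0$, so subtracting a multiple of $Y$ puts $X$ in $\mathfrak s(e)$. The cases $a=0$ and $a\ne0$ give (a) and (b), after rescaling. ∎

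**Type (a).** By (2), $Xo$ and $Yo$ are nonzero, and they are orthogonal. So if $0\neq Z\in\sigma$ has $o$ as an eigenvector, the eigenvalue is nonzero. Choosing the generator of $o\mathbb F$ suitably, we get
$$o=v\alpha+v'\alpha',\qquad \alpha,\alpha'\in\mathbb C\setminus\{0\},\tag{3}$$
with unit weight vectors $v\in\operatorname{im}X$ and $v'\in\operatorname{im}Y$.

*If $X$ and $Y$ both have rank two, the compression to $o^\perp$ is triangular.* Indeed, in the coordinates $(z(X),z(Y))$, the new weight (1) lies in an open quadrant. The remaining weights in $\operatorname{im}X$ and $\operatorname{im}Y$ lie on the two opposite half-axes. Over $\mathbb H$ this is arranged by multiplying weight vectors by $j$.

**Type (b).** Call this type (b1) or (b2) according as $Y'$ has rank one or two. In type (b1), $x\in f\mathbb F$ and $\sigma$ is supported on $\operatorname{span}(e,f)$. In type (b2), $\sigma$ is supported on the three-dimensional space $W=e\mathbb F\oplus\operatorname{im}Y'$.

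For type (b2) over $\mathbb C$ we may take $a=i$. Then
$$Y'=i(1-t)ff^*+wf^*-fw^*,\qquad w\perp e,f,\quad t=|w|^2>0,$$
and $x$ is determined up to phase. The space $W$ has a basis of unit weight vectors $v_A,v_B,v_C$ with weights
$$A=(0,-t),\quad B=(b,1),\quad C=(c,1),\qquad bc=-1,\quad b+c=r.\tag{4}$$
Here $\operatorname{span}(v_B,v_C)=\operatorname{span}(e,x)$, and $0$ is interior to the triangle $ABC$. Also
$$z(e)=(b+c,1),\qquad z(f)=(0,1-t).\tag{5}$$

## 5. Proof of Theorem A(1) and (2)

Let $U=1\times H$ with $H=\{\operatorname{diag}(\zeta^k,\zeta^l,M):\zeta\in G(1),\,M\in G(N-2)\}$.

- Over $\mathbb C$ we have $N\ge4$, and we may assume $k\ne0$ by exchanging $k$ and $l$.
- Over $\mathbb H$ we have $N\ge3$, and $(k,l)=(1,1)$ or $(1,0)$.

Enlarging $H$ inside $K$ only strengthens (F3), so the third space in A(2) is also covered.

Condition (F3) gives $kZ_{11}+lZ_{22}=0$ for $Z\in\sigma$. Thus we can take $X=xe^*-ex^*$ with $|x|=1$. Every eigenvector $v\in\operatorname{im}X$ of $X$ satisfies $|e^*v|=|x^*v|$.

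The $H$-invariant analytic map
$$\rho(o)=(\rho_1,\rho_2)=(|e^*o|^2,|f^*o|^2)$$
has generic rank two. We may therefore discard the preimage of finitely many lines.

**Type (a).** If $Y$ has rank one, (3) gives $2\rho_1+\rho_2=1$. If $Y_{22}=0$, it gives $2\rho_1+2\rho_2=1$. Discard both cases. Now $Y$ has rank two, so $N\geq4$, and its two nonzero eigenvalues have different absolute values.

Counting $X$ and $Y$ up to scale, the planes form a set of dimension at most
$$\big(d(N-2)-1\big)+\big(d(N-3)+d-2\big)=2d(N-2)-3.$$
For each plane, (3) confines $o$ to finitely many copies of $\mathbb{CP}^{d/2}$, of real dimension $d$. The excess is therefore at most $d(N-2)-3$. Lemma 3 with $m=N-1$ gives codimension at least $d(N-2)-2$, as required.

**Type (b1).** By (2), the eigenvalue of $Z$ on $o$ is zero. The projection of $o$ to $\operatorname{span}(e,f)$ spans the kernel of $Z$ there, and this kernel is $X$-invariant. Hence $\rho_1=\rho_2$, which we discard.

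**Type (b2).** Here $l\ne0$ and $r=0$. Over $\mathbb C$, the number $t=1+k/l$ is fixed.

Over $\mathbb H$ we have $k=l=1$. Conjugating by $H$, we make $a=i$ and $Y$ complex, with $Y_{22}=-i$. The nonzero complex eigenvalues $i\lambda$ of $Y'$ satisfy $\lambda^2+\lambda=|w|^2>0$. The equation $Y'x=xi$ forces a root $\pm1$, so the roots are $1$ and $-2$. Then $x$ is complex, and $\sigma$ is one of the complex planes (4) with $t=2$.

In both cases, counting $a$, $w$ and the phase of $x$, the planes form a set of dimension at most
$$(d-2)+\big(d(N-2)-1\big)+1=d(N-1)-2.$$
The values
$$\rho(v_A)=\Big(0,\frac t{1+t}\Big),\qquad \rho(v_B)=\rho(v_C)=\Big(\frac12,\frac1{2(1+t)}\Big)\tag{6}$$
do not depend on $\sigma$.

If $Zo=0$, the $W$-component of $o$ lies in one of $v_A\mathbb F,v_B\mathbb F,v_C\mathbb F$. Then $\rho(o)$ lies on a fixed ray, which we discard.

Otherwise $o\in W$ has at most two weight components. Over $\mathbb H$ this holds because $\pm A,\pm B,\pm C$ are the vertices of a convex hexagon. If $o=v\alpha+v'j\alpha'$, with $v,v'\in\{v_A,v_B,v_C\}$ and $\alpha,\alpha'\in\mathbb C$, then $\rho(o)=|\alpha|^2\rho(v)+|\alpha'|^2\rho(v')$. We discard this case too.

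This leaves $o=v\alpha+v'\alpha'$, lying in three copies of $\mathbb{CP}^1$. The excess is at most $0$. Moreover:

> (∗) Except for one value of $|\alpha|$ on each $\mathbb{CP}^1$, the new weight (1) and the third weight in (4) are linearly independent.

The exceptional pairs have negative excess. For the others, $\sigma$ acts faithfully on the projective space of $o^\perp$. Over $\mathbb C$ this uses the additional zero weight, which is present because $N\ge4$. Lemma 2(b) completes the proof. ∎

## 6. Proof of Theorem B

If $p$ is constant, the space is some $M_{k,l}$. So assume $p$ is nonconstant.

Permuting the $p_i$ does not change the manifold. By freeness, at most one index has $p_i=q_1=q_2$. Also, at most one index can be deleted to leave a constant vector. Since $N\ge4$, we can arrange that
$$(p_1,p_1)\ne(q_1,q_2),\qquad p_2,\dots,p_N\text{ are not all equal}.\tag{7}$$

Condition (F3) gives
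$$\sum_{i\ge2}p_iz(o_i)=q_1z(e)+q_2z(f)-p_1z(o).\tag{8}$$
For fixed $(\sigma,o)$, Lemma 4 applies to this equation on $o^\perp$, with $m=N-1\ge3$.

**Step 1: planes containing a vector determined by $o$.** Suppose $\sigma$ contains such a vector, and its compression to $o^\perp$ is nonscalar. Evaluating (8) on it gives an equation in $g$ alone. This equation is nontrivial on each fibre by Lemma 4(1), so these configurations are negligible.

This covers type (a) when $X$ or $Y$ has rank one, using $iee^*$ or $iff^*$. It covers type (b1), using $i(ee^*+ff^*)$.

It also covers type (b2) with $o\in\operatorname{span}(e,x)$, using $Y$. Indeed, $o$ determines $x\mathbb C$, and $f^*x\ne0$. No nonzero element of $\mathfrak s(f)$ kills $x$, so the equation $Y'x=ix$ determines $Y'$. The compression of $Y$ has the distinct eigenvalues $i$ and $-it$.

**Step 2: the rest of type (a).** The planes have $2(N-2)+2(N-3)$ parameters. By (3), $o$ lies in finitely many copies of $\mathbb{CP}^1$. The excess is at most $2N-6$, and Lemma 4(3) gives codimension at least $2N-5$.

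**Step 3: type (b2) with $o\notin W$.** The planes have $2N-2$ parameters, namely $w$, $b$ and the phase of $x$. The affine line of $o$ contains $0$, so $o\in v\mathbb C\oplus W^\perp$ for some $v\in\{v_A,v_B,v_C\}$. The excess is at most $2N-6$. The compression is triangular by (1), so Lemma 4(3) applies again.

**Step 4: the rest of type (b2).** Exchanging $B$ and $C$ if necessary, we have $o\in\operatorname{span}(v_A,v_B)$. The excess is at most $2$. Put $\theta=|v_A^*o|^2$. The compressed weights are
$$0,\qquad C,\qquad D=(1-\theta)A+\theta B.$$
If they are not collinear, Lemma 4(2) gives codimension at least $3$.

Suppose they are collinear. The vector $Z=bX+Y$ satisfies $C(Z)=0$, so
$$0=D(Z)=\theta(1+b^2)-(1-\theta)t.$$
This determines $\theta$ and lowers the bound on the excess to $1$.

Moreover, $Z$ compresses to zero on $o^\perp$. Taking traces gives $z(o)(Z)=b^2+1-t$. By (5), $z(e)(Z)=b^2$ and $z(f)(Z)=1-t$. Evaluating (8) on $Z$ yields
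$$(p_1-q_1)b^2+(p_1-q_2)(1-t)=0.$$
By (7), this is a nontrivial relation between the independent parameters $b$ and $t=|w|^2$. So the excess is at most $0$, and Lemma 4(1) finishes the proof. ∎

## 7. Proof of Theorem A(3)–(5)

Here $U=1\times H$ and $K_1=K$. Put $\mathfrak m=\mathfrak k\ominus\mathfrak h$. In each case $G\supset K$ is a rank one step, and the normal homogeneous metric on $K/H$ has positive curvature. By (F1), both projections of $\sigma\subset\mathfrak p\oplus\mathfrak m$ have rank one. Hence, as in [T],
$$\sigma=\operatorname{span}(X,Y),\qquad X\in\mathfrak p,\quad Y\in\mathfrak m,\quad[X,Y]=0.$$

### The Cayley plane

We use the chain $F_4\supset Spin(9)\supset Spin(8)$, and view $\mathbb{OP}^2$ as the idempotents of trace one in $\operatorname{Herm}_3(\mathbb O)$. See [Y] for the standard facts about this model.

Let $E_1,E_2,E_3$ be the diagonal idempotents. Let $K$ be the stabilizer of $E_1$. Let $H=Spin(7)$ be the stabilizer of the unit vector $u$ at $E_1$ tangent to the real geodesic towards $E_2$. Then $H$ fixes $E_1$ and $E_2$. The $H$-invariant map $\rho(o)=(\langle o,E_1\rangle,\langle o,E_2\rangle)$ has generic rank two and extends the earlier $\rho$ on $\mathbb{CP}^2$.

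We have $\mathfrak m=\mathbb R^7\oplus\mathbb R^8$, and $H$ is transitive on $S^6\times S^7$. In the vector representation of $\mathfrak k=\mathfrak{so}(9)$,
$$Y=sJ+y\wedge\varepsilon_9,$$
where $s\ge0$, $y\in\mathbb R^8$, and $J$ is an orthogonal complex structure on $\mathbb R^8$. Its rotation angles are $s,s,s,\tau$, with $\tau^2=s^2+|y|^2$. Its eigenvalues on the spin module $\mathfrak p$ are therefore $\frac i2(\pm s\pm s\pm s\pm\tau)$. There is a kernel only if $\tau=s$, when it has dimension six, or $\tau=3s$, when it has dimension two.

**Case $\tau=s$.** Here $Y$ fixes all three $E_i$. The stabilizer of $E_3$ acts by its vector representation on the traceless part of the upper left $2\times2$ block, which is $\mathbb R\nu\oplus\mathbb O$ with $\nu=E_1-E_2$.

In this representation $Y=u\wedge w$, with $w\in\mathbb O\ominus\mathbb Ru$. Its six-dimensional kernel on $\mathfrak p$ is thus $\mathbb O\ominus\operatorname{span}(u,w)$. So $X$ also fixes $E_3$, and it acts as $\nu\wedge x$ with $x\perp u,w$.

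If a nonzero combination of $X$ and $Y$ vanishes at $o$, it kills the component of $o$ in $\mathbb R\nu\oplus\mathbb O$. Hence $o\perp\nu$ or $o\perp u$. Discard these points.

**Case $\tau=3s$.** Up to scale, these $Y$ form a single $H$-orbit, of dimension $13$. The planes therefore form a set of dimension at most $14$.

Let $SU(3)'\subset H$ be the group of automorphisms of $\mathbb O$ fixing $\mathbb C$. Its centralizer in $\mathfrak f_4$ is the algebra $\mathfrak{su}(3)$ acting on $\mathbb{CP}^2$. The projections to $\mathfrak h$ and $\mathfrak k$ are $SU(3)'$-equivariant, so they preserve $\mathfrak{su}(3)$. Consequently, the complex planes of type (b2) for $T^1\mathbb{CP}^2$, which have $t=2$, are among our planes.

An element $i\operatorname{diag}(z_1,z_2,z_3)\in\mathfrak{su}(3)$ acts on the $(j,k)$ entry $\mathbb O=\mathbb C\oplus\mathbb C^\perp$ with weights
$$\pm(z_j-z_k)\ \text{ on }\mathbb C,\qquad \pm z_l\ \text{ on }\mathbb C^\perp,\qquad\{j,k,l\}=\{1,2,3\}.\tag{9}$$
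In the basis $e,x,v_A$, the complex $Y$ is $i\operatorname{diag}(1,1,-2)$. By (9), its kernel on $\mathfrak p$ has dimension two and is tangent to $\mathbb{CP}^2$. So every plane with $\tau=3s$ is $H$-conjugate to one of these complex planes, and we may assume that $\sigma$ is one.

Now use the basis $v_A,v_B,v_C$. On a nonzero $Z\in\sigma$, at most one of the six linear forms in (9) vanishes. So a zero $o$ of $Z$ has at most one nonzero entry above the diagonal, and that entry lies in $\mathbb C$ or in $\mathbb C^\perp$.

If it is a nonzero element of $\mathbb C^\perp$, the projection of $o$ to $\operatorname{Herm}_3(\mathbb C)$ is a convex combination of two diagonal idempotents. Then $\rho(o)$ lies on a segment joining values in (6), which we discard.

Otherwise $o$ lies in one of the three copies of $\mathbb{CP}^1$ from Section 5. The excess is at most $14+2-16=0$. If $Z\in\sigma$ is orthogonal to the isotropy algebra of $o$, its compression to $o^\perp\subset\mathbb C^3$ vanishes. By (∗), this forces $Z=0$ outside a set of negative excess. Since $\mathfrak{spin}(9)$ acts faithfully on $S^8$, Lemma 2(b) proves A(3).

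### The Berger space bundle

Use the chain
$$Sp(3)\supset Sp(1)\times Sp(2)\supset Sp(1)^3\supset\Delta Sp(1)\times Sp(1),$$
where the diagonal is taken in the first two factors. We have $X=xe^*-ex^*$ and $Y\in\mathfrak{sp}(2)$ with $Yx=0$. After scaling, $Y=yiy^*$ for a unit vector $y\perp e,x$.

The condition $Y\perp\mathfrak{sp}(1)_{\max}$ says that $[y]\in\mathbb{CP}^3$ is a zero of the moment map of the irreducible representation of $SU(2)$ on $\mathbb C^4$. The weights $\pm1,\pm3$ are nonzero, so every zero has finite stabilizer. Thus $0$ is a regular value, and the zero set has dimension at most $3$. Counting $x\in S^3$, the planes have at most $6$ parameters.

Discard $e^*o=0$ and $o\in e\mathbb H$. If $Yo=0$, the projection of $o$ to $e^\perp$ lies in a fixed subset of $\mathbb{HP}^1$ of dimension at most $3$. Discard this case too.

The argument for (3) now applies, and confines $o$ to finitely many copies of $\mathbb{CP}^2$. The excess is at most $6+4-8=2$.

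After choosing signs, $v$ and $v'$ in (3) have weights $(1,0)$ and $(0,1)$. Then $o^*Zo=i\xi(Z)$, where $\xi=(|\alpha|^2,|\alpha'|^2)$. The compression has the independent weights $(1,0)$ and $z'=(|\alpha'|^2,|\alpha|^2)$.

So $o_2\mathbb H$ lies in one of two copies of $\mathbb{CP}^1\subset\mathbb{HP}^1$, a condition of codimension $2$. For a suitable generator,
$$o_2^*Zo_2=i\eta(Z),\qquad\eta=\theta(1,0)\pm(1-\theta)z',$$
where $\theta$ is the squared length of the first component of $o_2$.

The forms $\xi,\eta$ are dependent for at most one $\theta$ on each $\mathbb{CP}^1$, which gives a further codimension in that case. Suppose they are independent. For arbitrary unit generators $oq_1$ and $o_2q_2$, the projection of $Z$ to $\Delta\mathfrak{sp}(1)$ is proportional to
$$\xi(Z)\,\bar q_1iq_1+\eta(Z)\,\bar q_2iq_2.$$
These elements commute only if $\bar q_1iq_1=\pm\bar q_2iq_2$, again a proper condition. The total codimension is at least $3$, which proves A(4).

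### The quotients of $G_2/SU(2)$

Use the chain $G_2\supset SU(3)\supset U(2)$. It suffices to count configurations for $H=SU(2)$. On $\mathfrak p=\mathbb C^3$,
$$Y=\begin{pmatrix}2i\theta&-w^*\\ w&-i\theta I_2\end{pmatrix},\qquad\det Y=-i\theta(2\theta^2+|w|^2).$$
So $\theta=0$, and $\ker Y$ is a complex line. The planes have at most $3+1=4$ parameters.

Each $\sigma$ is a Cartan subalgebra of $\mathfrak g_2$. It acts on $\mathbb R^7=\mathbb Ro_0\oplus\mathbb C^3$ with three pairwise independent weights on $\mathbb C^3$. The zeros in $S^6$ of its nonzero elements lie on three $2$-spheres through $o_0$. The excess is at most $4+2-6=0$.

The projection of $\sigma$ to the isotropy algebra of $o$ is injective at $o=o_0$. By analyticity it is injective outside a lower-dimensional subset of each sphere. Lemma 2(b) proves A(5). ∎

## 8. Proof of Theorem C

### Bazaikin spaces

Every Bazaikin space is a quotient of $SU(6)/Sp(3)$ by a circle $\operatorname{diag}(\zeta^{q_1},\dots,\zeta^{q_6})$, with all $q_i$ odd and $\sum q_i=0$ [EKS]. Take $G=K=SU(6)$, and intersect the standard chain with $G$. Let $J$ be the quaternionic structure on $\mathbb C^6$.

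An abelian plane $\sigma\perp\mathfrak{sp}(3)$ corresponds to an orthogonal splitting $\mathbb C^6=E_A\oplus E_B\oplus E_C$ into quaternionic lines, with noncollinear weights $A,B,C$. These planes form a set of dimension $12$.

We discard the bases with $o_2\perp Jo_1$ or $o_2\in\mathbb CJo_1$. By adaptedness we may assume $o_1\perp E_A$.

**Case 1: some weight space $E$ is orthogonal to both $o_1$ and $o_2$.** Then $E=\{o_1,Jo_1,o_2,Jo_2\}^\perp$ is determined by $o_1,o_2$. Applying (F3) to $i(P_E-\frac13I)\in\sigma$ gives
$$\sum_{i=3}^6q_i|P_Eo_i|^2=0.$$
Fix $o_1,o_2$, and test at bases in which $o_i,o_j$ span $E$. The left side takes every value $q_i+q_j$ with $3\le i<j\le6$. These cannot all vanish, since the $q_i$ are odd. So this case is negligible.

**Case 2: there is no such weight space.** We show that, for fixed $\sigma$, the adapted bases have codimension at least $13$.

If $o_1\in E_B$, then $o_2$ has nonzero components in $E_A$ and $E_C$. It then lies in $E_A\oplus E_C$, which is orthogonal to $Jo_1$, and this was excluded. The same applies to $E_C$. So $o_1\in E_B\oplus E_C$ has two nonzero components. This has codimension $4$. It leaves the weights $A,A,B,C,D$, with $D$ strictly between $B$ and $C$.

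Next, $o_2$ has a nonzero $E_A$-component. It does not lie in $E_A$, because $E_A\perp Jo_1$. Hence it lies in the sum of $E_A$ and one other weight line, with both components nonzero. This has codimension $4$. By (1), it leaves four weights, no three of which are collinear.

Thus $o_3$ lies in one of finitely many copies of $\mathbb{CP}^1\subset\mathbb{CP}^3$, again of codimension $4$. Outside a lower-dimensional subset of each, the three remaining weights are noncollinear, and adaptedness is then a proper condition on $o_4$. The total codimension is at least $13>12$.

### Circle quotients of $Spin(8)/G_2$

Let $\mathfrak g=\mathfrak{so}(\mathbb O)$, and let $K=Spin(7)$ be the stabilizer of $1$. Take $\mathfrak k_1=\mathfrak{so}(2)\oplus\mathfrak{so}(6)$, and continue with the standard chain in $\mathfrak{so}(6)=\mathfrak{su}(4)$, keeping the factor $\mathfrak{so}(2)$. All the groups in this chain contain a common maximal torus.

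Conjugate the generator of the circle into this torus, and write it as $(u_0,u')\in\mathfrak k_1$. We may assume $u_0\ne0\ne u'$. Indeed, if only one rotation angle is nonzero, triality fixes $G_2$ and makes all four nonzero.

Here $\mathfrak m$ consists of the cross product maps on $\operatorname{Im}\mathbb O$. As in Section 7, we get
$$\sigma=\operatorname{span}(X,L_v),\qquad X=1\wedge v,$$
where $v$ is a unit imaginary octonion and $L_v$ is left multiplication.

The point $o$ is an oriented plane $\Pi\subset\mathbb O$. Discard the planes with $1\in\Pi$ or $1\perp\Pi$. Then $1$ and $\Pi$ generate a quaternion subalgebra $\mathcal H$.

*Claim: $v\in\mathcal H$.* Put $\ell=\operatorname{span}(1,v)$ and $V=\Pi+L_v\Pi$. It suffices to show $\dim(\ell+V)\le4$, since an $L_v$-invariant four-space containing $1$ is a quaternion subalgebra.

This is clear if $V=\Pi$ or $\ell\cap\Pi\ne0$. Otherwise the compression of $X$ to $\Pi^\perp$ has the two-dimensional image $P_{\Pi^\perp}\ell$. By (F2), this image is invariant under the compression of $L_v$. That compression is a complex structure on $V^\perp$ and has norm less than one on $V\ominus\Pi$. So the image either equals $V\ominus\Pi$ or lies in $V^\perp$.

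In the first case $\ell\subset V$. In the second, $\ell$ is orthogonal to $V\ominus\Pi$ and to its image under $L_v$, hence to $V$. This contradicts $1\not\perp\Pi$, and the claim follows.

The excess is therefore at most $2$. Let $R$ and $R'$ be the rotation generators of $\Pi$ and $\mathcal H\ominus\Pi$. Up to a common sign, the compressions of $X$ to $\Pi$ and $\Pi^\perp$ are $\langle R1,v\rangle R$ and $\langle R'1,v\rangle R'$.

*Suppose $\langle R'1,v\rangle\ne0$.* The projection of $\sigma$ to $\mathfrak{so}(6)$ is spanned by $R'$ and $L_v|_{\mathcal H^\perp}$, so its elements have rotation angles $(s,t,t)$. On $\mathbb C^4$ it has three noncollinear weights, of multiplicities $2,1,1$.

The first vector of an adapted basis either lies in the sum of the two weight lines, which has codimension $4$, or satisfies a condition of codimension $2$ and leaves three noncollinear weights. In the latter case the second vector gives two more codimensions. Either way the codimension exceeds the excess.

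*Suppose $\langle R'1,v\rangle=0$.* Since $u_0\ne0$, condition (F3) for $X$ gives $\langle R1,v\rangle=0$. The vectors $R1,R'1\in\operatorname{Im}\mathcal H$ are nonzero and orthogonal, so $\Pi$ determines $\pm v$.

Along the fibre, (F3) for $L_v$ has the form $Q(\operatorname{Ad}_kY',u')=\text{const}$, with $k\in Spin(6)$ and $Y',u'\ne0$. The left side is nonconstant because $\mathfrak{so}(6)$ is simple. So these configurations are negligible too.

**Infinitely many types.** Let $a>0$ be coprime to $6$. The circle with rotation angles $(1,1,1,a)$ has half-spin weights
$$\tfrac12(a+3,\ a-1,\ a-1,\ a-1).$$
Each weight in the first list is coprime to each weight in the second. So the circle acts freely on the product $S^7\times S^7$ of the two unit spheres.

The quotient has $H^2=\mathbb Zx$ and $H^4=\mathbb Zx^2$. Its tangent bundle is stably the sum of the line bundles with these eight weights, so
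$$p_1=2(a^2+3)x^2.$$
By Novikov's theorem on the topological invariance of rational Pontryagin classes, these quotients are pairwise non-homeomorphic. ∎
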